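\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddc}{dd^c}
\newcommand{\uS}{\underline{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\av}[1]{\bigl\langle #1\bigr\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\MA}{MA}

\title[K-semistability and the tangent sheaf]{K-semistability, cscK cone metrics and the slopes of the tangent sheaf}
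\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{constant scalar curvature K\"ahler metrics, cone singularities, K-semistability, Harder--Narasimhan filtration, Chern number inequalities, parabolic bundles}

\begin{document}

\begin{abstract}
We show that K-semistability for an arbitrary polarisation bounds the instability of the tangent sheaf: the variance of its Harder--Narasimhan slopes is at most the defect of $c_1$ in the Hodge index inequality. The bound is sharp, and holds for every compact K\"ahler klt pair whose K-energy is bounded below. For a constant scalar curvature K\"ahler cone metric with bounded Ricci curvature, equality characterises local products of K\"ahler--Einstein metrics. We deduce an optimal Chern number criterion for rational connectedness, and Bogomolov's inequality for certain K-semistable projective bundles in non-adiabatic classes. Over a curve we prove, in a corrected form, the equivalence between cscK cone metrics and parabolic polystability conjectured by Keller and Zheng.
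\end{abstract}
\maketitle

\section{Introduction}

The tangent bundle of a K\"ahler--Einstein manifold is slope polystable. The purpose of this paper is to find what replaces this fact for constant scalar curvature K\"ahler (cscK) metrics, with or without cone singularities, and more generally for K-semistable varieties with an arbitrary polarisation. Semistability is lost, as the product of $\PP^1$ with an elliptic curve shows. We shall see that the loss is controlled, in a sharp way, by three intersection numbers.

Let $X$ be a normal compact K\"ahler space of dimension $n\geq2$, let $L$ be a K\"ahler class, and let $\Delta=\sum(1-\beta_i)D_i$ be an effective $\mathbb R$-divisor such that $(X,\Delta)$ is klt. The case $\Delta=0$ is allowed. We write $c_1$ for the class of $-(K_X+\Delta)$ and put
\[
\uS=n\,\frac{c_1\cdot L^{n-1}}{L^n},\qquad
Q=\uS^2-n(n-1)\frac{c_1^2\cdot L^{n-2}}{L^n}.
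\]
The tangent sheaf $T_X$ has a natural parabolic structure along $\Delta$. We denote by $\mu_1\geq\dots\geq\mu_n$ its Harder--Narasimhan slopes with respect to $L$, repeated according to the ranks and normalised so that $\sum\mu_i=\uS$ (Section \ref{slopes}).

Our hypothesis concerns the log K-energy $\cM$ of $(X,\Delta,L)$ and Aubin's functional $I-J$ (Section \ref{energies}):
\begin{equation}\label{S}\tag{S}
\text{for every $\eps>0$, the functional $\cM+\eps(I-J)$ is bounded below.}
\end{equation}
This is the analytic form of K-semistability. It holds whenever $\cM$ is bounded below, for instance on a cscK manifold \cite{BB}. By the recent work on the Yau--Tian--Donaldson conjecture, it also holds for all K-semistable polarised manifolds and all uniformly K-stable projective klt varieties; see Remark \ref{whenS}.

\begin{thm}[Slopes of the tangent sheaf]\label{main}
If $(X,\Delta,L)$ satisfies Condition \eqref{S}, then $\sum\mu_i^2\leq Q$. Equivalently,
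\begin{equation}\label{ineq}
\sum_{i=1}^n\Bigl(\mu_i-\frac{\uS}{n}\Bigr)^2\leq
n(n-1)\,\frac{(c_1\cdot L^{n-1})^2-(c_1^2\cdot L^{n-2})\,L^n}{(L^n)^2}.
\end{equation}
\end{thm}

When $c_1$ is a multiple of $L$, the right-hand side vanishes and we recover the semistability of the tangent sheaf. Equality holds for every product of K\"ahler--Einstein manifolds, whatever the Einstein constants. Our second theorem says that, in the presence of a cscK cone metric, this is locally the only case of equality.

\begin{thm}[Rigidity]\label{rigid}
Assume that $X$ is smooth and that $D=\sum D_i$ has simple normal crossings. Let $\om\in L$ be a K\"ahler cone metric with angles $2\pi\beta_i$ along $D_i$ and with bounded Ricci curvature on $M=X\setminus D$. Then
\[
\frac1{L^n}\int_M\bigl(S(\om)-\uS\bigr)^2\om^n\ \geq\ \sum_{i=1}^n\mu_i^2-Q .
\]
In particular \eqref{ineq} holds if $\om$ is cscK. In that case it is an equality if and only if $\om$ is locally on $M$ a product of K\"ahler--Einstein metrics.
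\end{thm}

A K\"ahler--Einstein manifold of positive scalar curvature is Fano, hence rationally connected. Theorem \ref{main} gives the optimal extension of this statement to other polarisations.

\begin{cor}[Rational connectedness]\label{RC}
Assume that $X$ is projective, $L$ is ample, $\uS>0$ and Condition \eqref{S} holds. Then a general point of $X$ lies on a rationally connected subvariety of dimension at least $\uS^2/Q$. In particular, $X$ is rationally connected as soon as
\begin{equation}\label{pinch}
(c_1^2\cdot L^{n-2})\,L^n>\frac{n(n-2)}{(n-1)^2}\,(c_1\cdot L^{n-1})^2 .
\end{equation}
\end{cor}

The product of $\PP^d$ with an abelian variety has $\uS^2/Q=d$, so neither statement can be improved. Both fail without Condition \eqref{S} (Section \ref{secRC}).

We turn to projective bundles. Over a base of dimension at least two, the relation between the K-stability of $\PP E^*$ and the stability of $E$ has mostly been studied in adiabatic classes \cite{RT}. The next corollary needs no such limit. It covers, for example, every K\"ahler class over a K3 surface or a torus.

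\begin{cor}[Bogomolov's inequality]\label{bog}
Let $E$ be a holomorphic bundle of rank $r\geq2$ on a compact K\"ahler surface $B$, let $\pi:X=\PP E^*\to B$, and let $L=\frac1rc_1(T_{X/B})+\pi^*A$ be a K\"ahler class. Assume that $c_1(B)=\lambda A$ with $\lambda<r$. If $(X,L)$ satisfies Condition \eqref{S}, then $2rc_2(E)\geq(r-1)c_1(E)^2$.
\end{cor}

Over a curve, Keller and Zheng conjectured that $\PP E^*$ has cscK cone metrics along the parabolic fibres exactly when $E$ is parabolic polystable \cite[Conjecture 1, (i)$\Leftrightarrow$(iii)]{KZ}. With the usual notion of cone metric this fails, because that notion does not see the weights (Remark \ref{literal}). The weights must enter as holonomy around the singular fibres. We call the resulting metrics \emph{parabolic cone metrics} (Definition \ref{pcm}). Their class is given by one number $A>0$, the area of the base.

\begin{thm}[Projective bundles over a curve]\label{curve}
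Let $C$ be a compact Riemann surface with a cone metric $\om_C$ of area one along a finite set $D\neq\emptyset$, such that $\Ric(\om_C)=c\,\om_C$ on $C\setminus D$. Let $E$ be a bundle of rank $r\geq2$ with a parabolic structure along $D$, with arbitrary real weights. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $E$ is parabolic polystable;
\item[\rm(ii)] $\PP E^*$ has a cscK parabolic cone metric for every $A>0$;
\item[\rm(iii)] $\PP E^*$ has a cscK parabolic cone metric for some $A>\max(0,c/r)$.
\end{enumerate}
Every metric as in {\rm(iii)} is locally the product of a Fubini--Study metric and a metric of constant curvature.
\end{thm}

We now compare these results with earlier work. For $c_1$ proportional to $L$, semistability of the tangent sheaf goes back to Kobayashi and L\"ubke \cite{Kob}. It was extended to singular varieties and pairs in \cite{En,Gue,GT,DGP}, and to K\"ahler--Einstein cone metrics in \cite[Theorem 5]{KZ}. For other polarisations, the classical Chern number inequality for cscK metrics involves $c_2$ (see \cite{LiP} and the references there), and positive total scalar curvature is known to force uniruledness \cite{HW}. We are not aware of an earlier form of \eqref{ineq} or of Corollary \ref{RC}, even for smooth cscK manifolds. Without cone points, the analogue of Theorem \ref{curve} is due to Apostolov, Calderbank, Gauduchon and T{\o}nnesen-Friedman \cite{ACGT}, whose proof relies on the uniqueness of extremal metrics. The implication (i)$\Rightarrow$(ii) is the flat bundle construction used in \cite{RS,KZ}; the new point is the converse. We do not treat log K-polystability with real weights, which would be the counterpart of the remaining item of the conjecture.

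Theorem \ref{rigid} combines two classical facts. By the identity of Apte and Calabi \cite{Cal}, the $L^2$ norm of the Ricci tensor of a cscK metric is topological. By Atiyah and Bott \cite{AB}, the $L^2$ norm of the mean curvature of a bundle dominates its Harder--Narasimhan slopes. (Donaldson's bound \cite{Don} is an analogue of the second fact for test configurations; here we apply that fact itself to $T_X$.)

In Theorem \ref{main} there need not be any cscK metric, and we have no $L^2$ control of the curvature near the singularities. We therefore replace the trace of the Ricci tensor by the determinant $\det(1+\tau\Ric)$, with $\tau$ small. An iteration of Monge--Amp\`ere equations makes a twisted version of this determinant almost constant in $L^1$. By concavity this suffices to bound the slopes, and \eqref{ineq} appears at order $\tau^2$. The iteration is related to the Ricci iteration \cite{Rub} and to the Aubin--Yau deformations of Darvas and Zhang \cite{DZ}. Its Lyapunov functional is suggested by Berman's free energy \cite{Ber}, and by the description of the K-energy as a derivative in the direction of $K_X$, due to Boucksom and Jonsson \cite{BJ1}.

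The paper is organised as follows. Section \ref{sec2} contains the definitions and the proof of Theorem \ref{rigid}. In Section \ref{sec3} we estimate parabolic degrees by means of smooth metrics on a resolution. Section \ref{sec4} introduces the iteration and proves Theorem \ref{main}. Theorem \ref{curve} is proved in Section \ref{sec5}, and the two corollaries in Section \ref{sec6}.

\tableofcontents

\section{CscK cone metrics and the tangent bundle}\label{sec2}

We write $\ddc=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$ and $\Ric(\om)=-\ddc\log\om^n$. The Ricci endomorphism $\rho$ has trace $S(\om)$. Brackets $\av{\,\cdot\,}$ denote averages with respect to the volume form of the metric under consideration.

\subsection{Parabolic slopes}\label{slopes}
Let $F\subset T_X$ be a saturated subsheaf. We say that $D_i$ is \emph{transverse} to $F$ if $F\not\subset T_{D_i}$ at a general point of $D_i$, and we set
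\begin{equation}\label{deg}
d_L(F)=\frac{n}{L^n}\Bigl(c_1(F)-\sum_{D_i\text{ transverse to }F}(1-\beta_i)D_i\Bigr)\cdot L^{n-1}.
\end{equation}
If $X$ is singular, the product is computed on a resolution $Y$, using the saturated subsheaf $F_Y\subset T_Y$ that agrees generically with $F$. Exceptional divisors do not contribute. Up to a positive factor and a multiple of the rank, $d_L$ is the parabolic degree for the flags $T_{D_i}\subset T_X|_{D_i}$, with weight $1-\beta_i$ on $T_{D_i}$ and $0$ on the quotient. Note that $d_L(T_X)=\uS$.

The Harder--Narasimhan polygon is the least concave function on $[0,n]$ lying above all the points $(\rk F,d_L(F))$, and $\mu_i$ is its slope on $[i-1,i]$. Its vertices are given by the Harder--Narasimhan filtration.

We shall use the following elementary fact. If two non-increasing sequences satisfy $\sum_{i\leq p}x_i\leq\sum_{i\leq p}y_i$ for all $p$, with equality for $p=n$, we say that $y$ \emph{majorises} $x$; in that case $\sum x_i^2\leq\sum y_i^2$.

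\subsection{Integration by parts}
In the rest of this section $X$ is smooth and $D$ has simple normal crossings. Let $s_i$ be a defining section of $D_i$. We fix a smooth hermitian metric on $\mathcal O(D_i)$ with $|s_i|<1$, and call $\theta_i$ its curvature form. Let $\om_0\in L$ be a K\"ahler form.

A \emph{K\"ahler cone metric} in $L$ is a K\"ahler form $\om=\om_0+\ddc\varphi$ on $M$, with $\varphi$ smooth and bounded, which in coordinates adapted to $D$ is quasi-isometric to
\[
\sum_k|z_k|^{2\beta_k-2}\sqrt{-1}\,dz_k\wedge d\bar z_k .
\]
Here $\beta_k=1$ if $\{z_k=0\}\not\subset D$. The cscK cone metrics of \cite{KZ}, for which $D$ is smooth and $\beta<1/2$, have bounded Ricci curvature by \cite{LZ}.

\begin{defn}
A K\"ahler manifold $(M,\om)$ is \emph{admissible} if it has finite volume and there are smooth compactly supported functions $0\leq\chi_j\leq1$ such that $\chi_j\to1$ pointwise and $\int_M|\ddc\chi_j|_\om\,\om^n\to0$.
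\end{defn}

Cone metrics are admissible. Indeed, put $\ell=-\sum\log|s_i|^2$ and $\chi_j=\xi(\ell/j)$, where $\xi$ equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. The form $\ddc\ell=\sum\theta_i$ is bounded on $M$, and polar coordinates give $\int_{\{\ell\leq2j\}}|d\ell|_\om^2\,\om^n=O(j)$. Hence $\int_M|\ddc\chi_j|_\om\,\om^n=O(1/j)$.

\begin{lem}\label{ibp}
Let $(M,\om)$ be admissible, $u$ a bounded smooth function, and $T$ a bounded closed smooth real $(n-1,n-1)$-form. If $\ddc u\wedge T\geq-C\om^n$, then $\ddc u\wedge T$ is integrable and has integral zero.
\end{lem}
\begin{proof}
We have $\int\chi_j\,\ddc u\wedge T=\int u\,\ddc\chi_j\wedge T\to0$. Fatou's lemma gives integrability, and dominated convergence gives the value of the integral.
\end{proof}

\begin{lem}\label{calabi}
For $\om$ as in Theorem \ref{rigid}, we have $\int_M\om^n=L^n$, $\av{S(\om)}=\uS$ and
$\av{|\rho|^2}=Q+\av{(S(\om)-\uS)^2}$.
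\end{lem}
\begin{proof}
Let $dV$ be a smooth volume form on $X$. The function $u=\log\bigl(\prod|s_i|^{2-2\beta_i}\om^n/dV\bigr)$ is bounded. On $M$ we have $\Ric(\om)=\theta-\ddc u$, where $\theta=\Ric(dV)-\sum(1-\beta_i)\theta_i$ is a smooth form on $X$ representing $c_1$.

The forms $\om_0$, $\theta$, $\om$ and $\Ric(\om)$ are closed and bounded with respect to $\om$. By Lemma \ref{ibp}, in the integral of any product of them we may replace $\om$ by $\om_0$ and $\Ric(\om)$ by $\theta$, one factor at a time. It remains to integrate the identities
\begin{align*}
S(\om)\,\om^n&=n\Ric(\om)\wedge\om^{n-1},\\
(S(\om)^2-|\rho|^2)\,\om^n&=n(n-1)\Ric(\om)^2\wedge\om^{n-2}.\qedhere
\end{align*}
\end{proof}

\subsection{The Chern--Weil formula}
Let $F\subset T_X$ be saturated. It is a subbundle outside an analytic set of codimension at least two, and there we denote by $P$ the orthogonal projection onto $F$. Since $\om$ is K\"ahler, the mean curvature of $T_X$ is $\rho$. The Gauss--Codazzi equation \cite{Kob} therefore reads
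\begin{equation}\label{GC}
\tr_\om c_1(F,\om)=\tr(P\rho)-|\bar\partial P|^2 .
\end{equation}
Here $c_1(F,\om)$ is the curvature form of the induced metric on $\det F$, and a positive constant is absorbed in the last norm.

\begin{lem}\label{CW}
For $\om$ as in Theorem \ref{rigid}, $\av{\tr(P\rho)}\geq d_L(F)+\av{|\bar\partial P|^2}$.
\end{lem}
\begin{proof}
Let $p=\rk F$ and let $\sigma:\det F\to\Lambda^pT_X$ be the natural map. Using $\om$ on $T_X$ and a smooth metric on $\det F$, set
\[
w=|\sigma|^2\prod_{D_i\text{ transverse to }F}|s_i|^{2-2\beta_i}.
\]
If $D_i=\{z_i=0\}$ is not transverse to $F$, the components of $\sigma$ containing $\partial/\partial z_i$ are divisible by $z_i$. So $w$ is smooth and bounded on $M$.

Where $w>0$ we have $\ddc\log w=\gamma-c_1(F,\om)$, with $\gamma$ a smooth form on $X$ representing the class in brackets in \eqref{deg}. Thus the function
\[
g:=\tr_\om\ddc\log w=\tr_\om\gamma-\tr(P\rho)+|\bar\partial P|^2
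\]
is bounded below. For $\delta>0$ we have $\tr_\om\ddc\log(w+\delta)\geq\frac{w}{w+\delta}\,g$, and the left-hand side has average zero by Lemma \ref{ibp}. Letting $\delta\to0$, Fatou's lemma gives $\av{g}\leq0$. Finally $\av{\tr_\om\gamma}=d_L(F)$, again by Lemma \ref{ibp}.
\end{proof}

The next lemma is the computation of Atiyah and Bott.

\begin{lem}\label{ABlem}
Let $(M,\om)$ be K\"ahler, with finite volume and bounded Ricci curvature. Let $0=F_0\subsetneq\dots\subsetneq F_l=T_M$ be saturated subsheaves, with orthogonal projections $P_j$. Let $x_1>\dots>x_l$ be real numbers, and put $r_j=\rk(F_j/F_{j-1})$. Assume that
\[
\av{\tr(P_j\rho)}\geq r_1x_1+\dots+r_jx_j+\av{|\bar\partial P_j|^2}
\]
for all $j$, with equality for $j=l$. Then $\av{|\rho|^2}\geq\sum r_jx_j^2$. If equality holds, the $P_j$ are parallel and $\rho=\sum x_j(P_j-P_{j-1})$.
\end{lem}
\begin{proof}
Put $\Psi=\sum x_j(P_j-P_{j-1})=x_l\,\mathrm{Id}+\sum_{j<l}(x_j-x_{j+1})P_j$. Then $|\Psi|^2=\sum r_jx_j^2$, and the hypothesis gives
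\[
\av{\tr(\Psi\rho)}\geq|\Psi|^2+\sum_{j<l}(x_j-x_{j+1})\av{|\bar\partial P_j|^2}.
\]
Since $|\rho|^2=|\rho-\Psi|^2+2\tr(\Psi\rho)-|\Psi|^2$, we obtain
\[
\av{|\rho|^2}\geq|\Psi|^2+\av{|\rho-\Psi|^2}+2\sum_{j<l}(x_j-x_{j+1})\av{|\bar\partial P_j|^2}.
\]
A self-adjoint holomorphic endomorphism is parallel, which settles the case of equality.
\end{proof}

\subsection{Proof of Theorem \ref{rigid}}
By Lemmas \ref{calabi} and \ref{CW}, Lemma \ref{ABlem} applies to the Harder--Narasimhan filtration and its slopes. It gives $Q+\av{(S(\om)-\uS)^2}\geq\sum\mu_i^2$. If $\om$ is cscK and $\sum\mu_i^2=Q$, then $\rho$ is parallel on a dense open set, hence on $M$. By de Rham's theorem, $\om$ is then locally a product of K\"ahler--Einstein metrics.

Conversely, suppose that $\om$ is such a product, so that $\rho$ is parallel. Let $\lambda_j$ be its distinct eigenvalues and $r_j$ their multiplicities; by Lemma \ref{calabi}, $\sum r_j\lambda_j^2=Q$. Each eigenprojection $P$ is holomorphic and bounded with respect to $\om$. Its entries thus satisfy $|P^k_l|\leq C|z_k|^{1-\beta_k}|z_l|^{\beta_l-1}$, so $P$ extends holomorphically to $X$ and preserves every $T_{D_i}$.

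We get a splitting $T_X=\bigoplus G_j$ in which each $D_i$ is transverse to exactly one summand. Hence $d_L$ is additive on these summands. By Lemma \ref{CW}, $d_L(G_j)\leq r_j\lambda_j$. Both sides sum to $\uS$, so these inequalities are equalities. Consequently $(\mu_i)$ majorises the eigenvalues of $\rho$, and $\sum\mu_i^2\geq Q$. \qed

\section{A Chern--Weil estimate on a resolution}\label{sec3}

We return to an arbitrary klt pair. Let $f:Y\to X$ be a log resolution with a K\"ahler form $\kappa$, and write
\[
K_Y+\sum b_iB_i=f^*(K_X+\Delta),\qquad b_i<1 .
\]
Each $B_i$ is either exceptional or the strict transform of a component of $\Delta$; in the second case $b_i$ is the coefficient of that component. Forms and classes on $X$ are pulled back to $Y$ without change of notation.

Now $s_i$ denotes a defining section of $B_i$, with $|s_i|<1$ for a smooth metric of curvature $\theta_i$. For $0<t\leq1$ we set
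\[
\Theta_{i,t}=\theta_i+\ddc\log(|s_i|^2+t)=\Theta^+_{i,t}+e_{i,t}\theta_i,
\]
where
\[
\Theta_{i,t}^+=\frac{\sqrt{-1}}{2\pi}\,\frac{t\,\nabla s_i\wedge\overline{\nabla s_i}}{(|s_i|^2+t)^2}\geq0,
\qquad e_{i,t}=\frac{t}{|s_i|^2+t}.
\]
This regularisation is the one used in the K\"ahler--Einstein case in \cite{En,Gue}.

In this section $\eta$ is a K\"ahler form on $X$ and $t$ runs through a sequence tending to $0$. We are given K\"ahler forms $\om_t=\eta+t\kappa+\ddc\psi_t$ on $Y$, with $\sup|\psi_t|$ bounded independently of $t$. We start with an inequality of Chern--Levine--Nirenberg type.

\begin{lem}\label{CLN}
Let $T_t$ be smooth closed semipositive $(1,1)$-forms in a fixed class, converging weakly to a current $T$. Let $g\leq0$ be a quasi-psh function such that $e^g$ is continuous and $g\in L^1(T\wedge\kappa^{n-1})$. There is a constant $C$ such that, for all $N>0$,
\[
\limsup_{t\to0}\int_{\{g\leq-N\}}T_t\wedge\om_t^{n-1}\leq C/N .
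\]
\end{lem}
\begin{proof}
Put $g_N=\max(g,-N)$, $\eta_t=\eta+t\kappa$ and $R_t=\sum_{j=0}^{n-2}\om_t^j\wedge\eta_t^{n-2-j}$. Then
\[
\int(-g_N)\,T_t\wedge\om_t^{n-1}=\int(-g_N)\,T_t\wedge\eta_t^{n-1}-\int\psi_t\,\ddc g_N\wedge T_t\wedge R_t .
\]
As $g_N$ is continuous, the first term on the right converges, and its limit is at most $\int(-g)\,T\wedge\eta^{n-1}$. There is a constant $C'$ independent of $N$ with $\ddc g_N\geq-C'\kappa$. So the second term has absolute value at most $2C'\sup|\psi_t|\int\kappa\wedge T_t\wedge R_t$, which is bounded for cohomological reasons.
\end{proof}

For a real $(1,1)$-form $\gamma$, let $\tr_F\gamma$ be the trace of $\gamma|_{F_Y}$ with respect to $\om_t$.

\begin{prop}\label{approxCW}
Write $\Ric(\om_t)=\gamma_t+\sum b_i\Theta_{i,t}$. Then every saturated subsheaf $F\subset T_X$ satisfies
\[
d_{[\eta]}(F)\leq\liminf_{t\to0}\,\av{\tr_F\gamma_t}.
\]
\end{prop}
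\begin{proof}
Lemma \ref{CW} on $Y$, with empty divisor, gives
\[
n\,c_1(F_Y)\cdot[\om_t]^{n-1}\leq\int\tr_F\gamma_t\,\om_t^n+\sum_ib_i\int\tr_F\Theta_{i,t}\,\om_t^n .
\]
We examine the last integrals. The function $e_{i,t}$ lies in $[0,1]$ and tends to $0$ uniformly on $\{\log|s_i|^2\geq-N\}$. Lemma \ref{CLN}, with $T_t=\kappa$ and $g=\log|s_i|^2$, therefore shows that
\begin{equation}\label{err}
\int e_{i,t}\,\kappa\wedge\om_t^{n-1}\to0 .
\end{equation}
Hence we may replace $\Theta_{i,t}$ by $\Theta_{i,t}^+$, and
\[
0\leq\int\tr_F\Theta^+_{i,t}\,\om_t^n\leq n\int\Theta^+_{i,t}\wedge\om_t^{n-1}\longrightarrow n\,B_i\cdot[\eta]^{n-1}.
\]
If $B_i$ is exceptional, this limit is zero. If $B_i$ comes from a component of $\Delta$ transverse to $F$, the bound gives the corresponding term of \eqref{deg}. It remains to prove that $\int\tr_F\Theta^+_{i,t}\,\om_t^n\to0$ when $F_Y$ is generically tangent to $B_i$.

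Let $Z$ be the set where $F_Y$ is not a subbundle, and let $g\leq0$ be a quasi-psh function with analytic singularities exactly along $Z$. Since $Z$ has codimension at least two, $g$ is integrable on $B_i$. Choose $C_0$ with $C_0\kappa\geq\pm\theta_i$. The closed forms $T_t=\Theta_{i,t}+C_0\kappa$ dominate $\Theta^+_{i,t}$ and converge to $[B_i]+C_0\kappa$. By Lemma \ref{CLN}, the set $\{g\leq-N\}$ contributes at most $C/N$ in the limit.

On the compact set $\{g\geq-N\}$, $F_Y$ is a subbundle tangent to $B_i$. So $|\nabla s_i(v)|\leq C_N|s_i||v|_\kappa$ for $v\in F_Y$, and $\Theta^+_{i,t}\leq C'_Ne_{i,t}\kappa$ on $F_Y$. By \eqref{err}, this set contributes nothing in the limit. We conclude by letting $N\to\infty$.
\end{proof}

\section{The K-energy and a Monge--Amp\`ere iteration}\label{sec4}

\subsection{Energy functionals}\label{energies}
We keep the resolution of Section \ref{sec3}, and refer to \cite{BBGZ,BBEGZ} for the facts recalled here. For a K\"ahler form $\eta$ on $X$ and a bounded $\eta$-psh function $u$ on $Y$, put $\eta_u=\eta+\ddc u$ and
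\[
\MA_\eta(u)=\frac{\eta_u^n}{[\eta]^n},\qquad
\cE_\eta(u)=\frac1{(n+1)[\eta]^n}\sum_{j=0}^n\int u\,\eta_u^j\wedge\eta^{n-j}.
\]
The energy of a probability measure $m$ is
\[
\cE^*_\eta(m)=\sup_v\Bigl(\cE_\eta(v)-\int v\,dm\Bigr),
\]
where $v$ runs over bounded $\eta$-psh functions. By concavity of $\cE_\eta$, the supremum is attained at $u$ when $m=\MA_\eta(u)$.

Fix a K\"ahler form $\om_0\in L$ and a smooth form $\theta\in c_1$ on $X$, and write $\om_u=\om_0+\ddc u$. We have $(I-J)(u)=\cE^*_{\om_0}(\MA_{\om_0}(u))\geq0$, and
\begin{equation}\label{EJ}
0\leq-\cE_{\om_0}(u)\leq n(I-J)(u)+C\qquad\text{if }\sup u=0 .
\end{equation}
Let $dV$ be the smooth volume form on $Y$ such that $\Ric(dV)=\theta+\sum b_i\theta_i$ and $\nu=\prod|s_i|^{-2b_i}dV$ has mass one. With $\Ent(m|\nu)=\int\log(dm/d\nu)\,dm$, the log K-energy is
\begin{multline*}
\cM(u)=\Ent(\MA_{\om_0}(u)\,|\,\nu)+\uS\,\cE_{\om_0}(u)\\
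-\frac1{L^n}\sum_{j=0}^{n-1}\int u\,\theta\wedge\om_u^j\wedge\om_0^{n-1-j}.
\end{multline*}
Condition \eqref{S} refers to these functionals on bounded $\om_0$-psh functions.

\begin{rem}\label{whenS}
Let $(X,L)$ be a K-semistable polarised manifold. By Trusiani's regularisation theorem \cite[Corollary A]{Tru}, the non-Archimedean K-energy is non-negative on all potentials of finite energy. By \cite{Li} and \cite[Theorem C]{BJ2}, $\cM$ then has non-negative slope along every geodesic ray. If \eqref{S} failed, the convexity of $\cM$ \cite{BB} and the compactness of sets of bounded entropy \cite{BBEGZ} would produce, in the usual way, a ray of negative slope. So \eqref{S} holds. For a uniformly K-stable projective klt variety, $\cM$ is coercive by \cite[Appendix A]{FHX}. These results are not used in the proofs below.
\end{rem}

Assume \eqref{S} and fix $\eps>0$. For small $\tau>0$ we set
\[
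\theta_\eps=\theta-\eps\om_0,\qquad \eta(\tau)=\om_0-\tau\theta_\eps,
\]
so that $\eta(\tau)$ is a K\"ahler form on $X$. We introduce the functional
\[
G_\tau(m)=\tau\Ent(m|\nu)+\cE^*_{\eta(\tau)}(m)-\cE^*_{\om_0}(m).
\]

\begin{lem}\label{lower}
For every sufficiently small $\tau>0$, $G_\tau$ is bounded below on the measures $m=\MA_{\om_0}(u)$, with $u$ bounded and $\om_0$-psh.
\end{lem}
\begin{proof}
Normalise $\sup u=0$, and choose $C_0$ with $C_0\om_0\geq\pm\theta_\eps$. If $C_0\tau<1$, the function $v=(1-C_0\tau)u$ is $\eta(\tau)$-psh, because
\[
\eta(\tau)+\ddc v=(1-C_0\tau)\om_u+\tau(C_0\om_0-\theta_\eps).
\]
Hence $\cE^*_{\eta(\tau)}(m)\geq\Phi(\tau):=\cE_{\eta(\tau)}(v)-\int v\,dm$. Note that $\Phi(0)=\cE^*_{\om_0}(m)$.

The quantity $[\eta(\tau)]^n\,\cE_{\eta(\tau)}(v)$ is a polynomial in $\tau$. Its coefficients are fixed linear combinations of the integrals $\int u\,\om_u^j\wedge\om_0^k\wedge\theta_\eps^{n-j-k}$. Since $u\leq0$, each of these is bounded in absolute value by $C|\cE_{\om_0}(u)|$. By \eqref{EJ}, there is $C_1$ independent of $u$ such that, for $\tau$ in a fixed neighbourhood of $0$,
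\[
\Phi(\tau)\geq\Phi(0)+\tau\Phi'(0)-C_1\tau^2\bigl(1+(I-J)(u)\bigr).
\]
The factor $1-C_0\tau$ does not contribute to $\Phi'(0)$, since the differential of $\cE_{\om_0}$ at $u$ is $m$. Differentiating in the reference form gives
\begin{align*}
\Phi'(0)&=(\uS-n\eps)\,\cE_{\om_0}(u)-\frac1{L^n}\sum_{j=0}^{n-1}\int u\,\theta_\eps\wedge\om_u^j\wedge\om_0^{n-1-j}\\
&=\cM(u)-\Ent(m|\nu)+\eps(I-J)(u),
\end{align*}
where we may assume that the entropy is finite. Therefore
\[
\tau^{-1}G_\tau(m)\geq\cM(u)+(\eps-C_1\tau)(I-J)(u)-C_1\tau,
\]
and \eqref{S} applies as soon as $C_1\tau<\eps$.
\end{proof}

\subsection{The iteration}
Fix $\tau$ as in Lemma \ref{lower} and write $\eta=\eta(\tau)$. The smooth volume forms $\nu_t=\prod(|s_i|^2+t)^{-b_i}dV$ satisfy $\Ric(\nu_t)=\theta+\sum b_i\Theta_{i,t}$. By the klt condition their densities are bounded in $L^q$ for some $q>1$, and they converge almost everywhere to the density of $\nu$.

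Start from $m_{0,t}=\nu_t/\int\nu_t$. Given the probability volume form $m_{k,t}$, the theorems of Yau \cite{Yau} and Aubin \cite{Aub} provide, successively, K\"ahler forms
\[
\alpha_{k,t}=\om_0+t\kappa+\ddc u_{k,t},\qquad \om_{k,t}=\eta+t\kappa+\ddc\psi_{k,t}
\]
on $Y$ such that $\sup u_{k,t}=0$ and
\begin{equation}\label{iter}
\frac{\alpha_{k,t}^n}{[\alpha_{k,t}]^n}=m_{k,t},\qquad
\frac{\om_{k,t}^n}{[\om_{k,t}]^n}=e^{(\psi_{k,t}-u_{k,t})/\tau}\nu_t=:m_{k+1,t}.
\end{equation}
Since $\om_0-\eta=\tau\theta_\eps$, the second equation gives
\begin{equation}\label{ric}
\Ric(\om_{k,t})=\frac{\alpha_{k,t}-\om_{k,t}}{\tau}+\eps\om_0+\sum b_i\Theta_{i,t}.
\end{equation}

\begin{lem}\label{limit}
For each $k$, the functions $u_{k,t}$ and $\psi_{k,t}$ are bounded uniformly in $t$. Along a suitable sequence $t\to0$ they converge, for all $k$, to a bounded $\om_0$-psh function $u_k$ and a bounded $\eta$-psh function $\psi_k$, and $m_{k,t}$ converges in $L^1$ to a measure $m_k$. Moreover
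\[
\MA_{\om_0}(u_k)=m_k,\qquad \MA_\eta(\psi_k)=m_{k+1}=e^{(\psi_k-u_k)/\tau}\nu .
\]
\end{lem}
\begin{proof}
We use the uniform version of Ko{\l}odziej's estimate \cite{EGZ,DP}: if $\eta'$ is a semipositive and big form on $Y$, and $\varphi$ is a bounded $(\eta'+t\kappa)$-psh solution of $(\eta'+t\kappa+\ddc\varphi)^n=h\,dV$, then the oscillation of $\varphi$ is bounded in terms of $\|h\|_{L^q}$, uniformly for $t\in(0,1]$.

Suppose that the density of $m_{k,t}$ is bounded in $L^q$, as it is for $k=0$. Then $u_{k,t}$ is uniformly bounded. From $u_{k,t}\leq0$ we get $\int e^{\psi_{k,t}/\tau}\nu_t\leq1$, so $\int\psi_{k,t}\,\nu_t\leq C$ by Jensen's inequality. The functions $\psi_{k,t}-\sup\psi_{k,t}$ are $C\kappa$-psh, hence bounded in every $L^p$ with $p<\infty$. It follows that $\sup\psi_{k,t}\leq C$. Thus the density of $m_{k+1,t}$ is bounded in $L^q$, and $\psi_{k,t}$ has bounded oscillation. As $m_{k+1,t}$ has mass one, $\sup\psi_{k,t}\geq-C$. This proves the first claim by induction.

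By compactness and a diagonal argument, we may assume that all the potentials converge in $L^1$ and almost everywhere. The densities then converge almost everywhere, and in $L^1$.

To pass to the limit in \eqref{iter}, write either equation as $(\eta'+t\kappa+\ddc\varphi_t)^n=h_t\,dV$, with $\varphi_t\to\varphi$ and $h_t\to h$. By the maximum principle and monotone convergence \cite{BT}, the function $\widetilde\varphi_s=(\sup_{t\leq s}\varphi_t)^*$ satisfies
\[
(\eta'+s\kappa+\ddc\widetilde\varphi_s)^n\geq\bigl(\inf_{t\leq s}h_t\bigr)\,dV .
\]
As $s\to0$ it decreases to $\varphi$, so $(\eta'+\ddc\varphi)^n\geq h\,dV$. The two measures have the same mass, hence they are equal.
\end{proof}

\begin{prop}\label{mono}
We have $G_\tau(m_k)-G_\tau(m_{k+1})\geq\tau\Ent(m_k|m_{k+1})$. Consequently $\|m_k-m_{k+1}\|_{L^1}\to0$ as $k\to\infty$.
\end{prop}
\begin{proof}
All the terms are finite, since the potentials and the densities $dm_k/d\nu$ are bounded. We have $\tau\Ent(m_{k+1}|\nu)=\int(\psi_k-u_k)\,dm_{k+1}$. The supremum defining $\cE^*_\eta(m_{k+1})$ is attained at $\psi_k$, and $u_k$ is a competitor for $\cE^*_{\om_0}(m_{k+1})$. This gives
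\[
G_\tau(m_{k+1})\leq\cE_\eta(\psi_k)-\cE_{\om_0}(u_k).
\]
On the other hand, $\tau\Ent(m_k|\nu)=\tau\Ent(m_k|m_{k+1})+\int(\psi_k-u_k)\,dm_k$. The supremum defining $\cE^*_{\om_0}(m_k)$ is attained at $u_k$, and $\psi_k$ is a competitor for $\cE^*_\eta(m_k)$. This gives
\[
G_\tau(m_k)\geq\tau\Ent(m_k|m_{k+1})+\cE_\eta(\psi_k)-\cE_{\om_0}(u_k).
\]
The first claim follows. By Lemma \ref{lower}, the series $\sum_k\Ent(m_k|m_{k+1})$ converges. We conclude with Pinsker's inequality $\|m-m'\|_{L^1}^2\leq2\Ent(m|m')$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
For a class $\gamma$ and a K\"ahler class $H$, put
\[
s(\gamma,H)=n\frac{\gamma\cdot H^{n-1}}{H^n},\qquad
Q(\gamma,H)=s(\gamma,H)^2-n(n-1)\frac{\gamma^2\cdot H^{n-2}}{H^n}.
\]
Thus $\uS=s(c_1,L)$ and $Q=Q(c_1,L)$. Locally uniformly in $\gamma$ and $H$, we have
\begin{equation}\label{taylor}
\log\frac{(H+\tau\gamma)^n}{H^n}=\tau s(\gamma,H)-\frac{\tau^2}2Q(\gamma,H)+O(\tau^3).
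\end{equation}
Write $c_\eps=c_1-\eps L$ and $L_\tau=[\eta(\tau)]$, so that $L=L_\tau+\tau c_\eps$.

\medskip
\textbf{Step: averaged eigenvalues.}
Let $a_1\geq\dots\geq a_n>0$ be the eigenvalues of $\alpha_{k,t}$ with respect to $\om_{k,t}$. We average them against $m_{k+1,t}$. The sum $\sum\av{a_i}$ is cohomological, so these averages are bounded independently of $k$ and $t$. By H\"older's inequality and \eqref{iter},
\begin{align*}
\prod_i\av{a_i}^{1/n}\geq\av{(a_1\cdots a_n)^{1/n}}
&=\Bigl(\frac{[\alpha_{k,t}]^n}{[\om_{k,t}]^n}\Bigr)^{1/n}\int\Bigl(\frac{dm_{k,t}}{dm_{k+1,t}}\Bigr)^{1/n}dm_{k+1,t}\\
&\geq\Bigl(\frac{[\alpha_{k,t}]^n}{[\om_{k,t}]^n}\Bigr)^{1/n}\bigl(1-\|m_{k,t}-m_{k+1,t}\|_{L^1}\bigr).
\end{align*}
Let $t\to0$ and then $k\to\infty$, along subsequences for which the $\av{a_i}$ converge. Call the limits $1+\tau\lambda_i$. Then $\lambda_1\geq\dots\geq\lambda_n$, and Proposition \ref{mono} gives
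\begin{equation}\label{sumprod}
\sum\lambda_i=s(c_\eps,L_\tau),\qquad \prod(1+\tau\lambda_i)\geq\frac{L^n}{L_\tau^n}.
\end{equation}

\medskip
\textbf{Step: degrees of subsheaves.}
Let $F\subset T_X$ be saturated of rank $p$. For fixed $k$, Proposition \ref{approxCW} applies to the metrics $\om_{k,t}$, by Lemma \ref{limit}. By \eqref{ric},
\[
\tr_F\gamma_t\leq\sum_{i\leq p}\frac{a_i-1}{\tau}+\eps\tr_{\om_{k,t}}\om_0 .
\]
Passing to the same limits, which do not depend on $F$, we find
\begin{equation}\label{partial}
d_{L_\tau}(F)\leq\lambda_1+\dots+\lambda_p+\eps\,s(L,L_\tau).
\end{equation}

\medskip
\textbf{Step: the limits $\tau\to0$ and $\eps\to0$.}
The numbers $\lambda_i$ depend on $\tau$ and $\eps$. For fixed $\eps$, \eqref{sumprod} and \eqref{taylor} give
\[
\sum_i\bigl(\tau\lambda_i-\log(1+\tau\lambda_i)\bigr)\leq\frac{\tau^2}2Q(c_\eps,L_\tau)+O(\tau^3).
\]
The function $x-\log(1+x)$ is convex, positive for $x\neq0$, and equivalent to $x^2/2$ at $0$. So the $\lambda_i$ stay bounded as $\tau\to0$, and any limit point satisfies $\sum\lambda_i^2\leq Q(c_\eps,L)$. Now let $\eps\to0$ and take a limit point again. Using \eqref{sumprod} and \eqref{partial}, we obtain numbers $\lambda_1\geq\dots\geq\lambda_n$ such that
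\[
\sum\lambda_i=\uS,\qquad\sum\lambda_i^2\leq Q,\qquad d_L(F)\leq\lambda_1+\dots+\lambda_{\rk F}
\]
for every saturated $F\subset T_X$. Thus $(\lambda_i)$ majorises $(\mu_i)$, and $\sum\mu_i^2\leq Q$. Subtracting $\uS^2/n$ from both sides gives \eqref{ineq}. \qed

\section{CscK cone metrics on projective bundles over a curve}\label{sec5}

\subsection{Parabolic cone metrics}
We use the notation of Theorem \ref{curve}, and set $\pi:X=\PP E^*\to C$, $\cD=\pi^{-1}(D)$ and $M=X\setminus\cD$.

A \emph{model metric} on $E$ is a smooth hermitian metric $h_0$ over $C\setminus D$ with the following property. Near each point $z=0$ of $D$, some holomorphic frame $(e_i)$ of $E$ adapted to the flag is orthogonal and satisfies $|e_i|^2=|z|^{2\alpha_i}$, where $\alpha_i\in[0,1)$ are the weights. The Mehta--Seshadri theorem \cite{MS,Biq} says that $E$ is parabolic polystable if and only if it has a projectively flat model metric. (It is usually stated for flat metrics and parabolic degree zero. One reduces to this case by tensoring with a parabolic line bundle.)

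A model metric induces a Fubini--Study form in the hyperplane class on each fibre, hence a metric on $\det T_{X/C}$ over $M$. We call $r\zeta$ its curvature form. The form $\zeta$ is closed and restricts to the Fubini--Study form on each fibre. Its horizontal part is given by the trace-free curvature of $h_0$, and has mean zero on each fibre. Hence
\begin{equation}\label{push}
\pi_*\zeta^{r-1}=1,\qquad\pi_*\zeta^r=0 .
\end{equation}
Where $h_0$ is projectively flat, in particular near $\cD$, the form $\zeta$ is the pull-back of the Fubini--Study form of $\PP^{r-1}$ in a local flat trivialisation. So $\zeta+A_0\pi^*\om_C$ is K\"ahler on $M$ for large $A_0$, and its quasi-isometry class does not depend on $A_0$. It is a cone metric with holonomy $\mathrm{diag}(e^{2\pi\sqrt{-1}\alpha_i})$ around $\cD$.

\begin{defn}\label{pcm}
A \emph{parabolic cone metric} with parameter $A>0$ is a K\"ahler form
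\[
\om=\zeta+A\pi^*\om_C+\ddc\varphi
\]
on $M$, for some model metric and some bounded smooth function $\varphi$, which is quasi-isometric to $\zeta+A_0\pi^*\om_C$ and has bounded Ricci curvature.
\end{defn}

\subsection{Proof of Theorem \ref{curve}}
If $E$ is polystable, take a projectively flat model metric. For every $A>0$, the form $\zeta+A\pi^*\om_C$ is locally the product of a Fubini--Study metric and $A\om_C$. This proves (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear.

Let $\om$ be as in (iii). Pulling back the cut-off functions of $(C\setminus D,\om_C)$ shows that $(M,\om)$ is admissible. The volume form $\zeta^{r-1}\wedge\pi^*\om_C$ is uniformly comparable to $\om^r$, and its Ricci form is $\theta=r\zeta+c\,\pi^*\om_C$. So $\Ric(\om)-\theta$ is $\ddc$ of a bounded function.

As in Lemma \ref{calabi}, we may replace $\om$ by $\zeta+A\pi^*\om_C$, and $\Ric(\om)$ by $\theta$, in integrals of products of these forms and $\zeta$. By \eqref{push}, such integrals are the same as for the product metric on $\PP^{r-1}\times C$. The Ricci eigenvalues of that metric are $r,\dots,r,c/A$. Since $S(\om)$ is constant, we obtain
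\begin{gather*}
S(\om)=(r-1)r+\frac cA,\qquad \av{|\rho|^2}=(r-1)r^2+\frac{c^2}{A^2},\\
\av{\tr_\om(r\zeta)}=(r-1)r .
\end{gather*}

Let $P$ be the orthogonal projection onto $F=T_{X/C}$. The form $r\zeta-c_1(F,\om)$ is $\ddc$ of a bounded function, and its trace is bounded below by \eqref{GC}. Lemma \ref{ibp} gives
\[
\av{\tr(P\rho)}=(r-1)r+\av{|\bar\partial P|^2}.
\]
As $r>c/A$, we are in the case of equality in Lemma \ref{ABlem}, with $x_1=r$ and $x_2=c/A$. Hence $P$ is parallel and $\rho=rP+\frac cA(1-P)$.

Thus $\om$ is locally a product, and its one-dimensional factor has constant curvature. Each fibre is K\"ahler--Einstein. By the uniqueness of K\"ahler--Einstein metrics on $\PP^{r-1}$, it carries the Fubini--Study metric of a hermitian form $h_z$ on $E_z$, which we normalise by $\det h=\det h_0$. The distribution $\ker P$ is holomorphic and parallel, and the fibres are compact. It therefore trivialises $X$ holomorphically over small discs, by isometries between the fibres. This means that $h$ is projectively flat. Near $D$ its determinant is flat, so $h$ itself is flat there.

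At the points of a fibre given by the eigenvectors of $h_0^{-1}h$, the relative eigenvalues of the two Fubini--Study metrics are the ratios of the eigenvalues of $h_0^{-1}h$. These ratios are bounded by quasi-isometry, so $h$ and $h_0$ are mutually bounded. Diagonalising the monodromy of $h$ around a point of $D$ gives an $h$-orthogonal holomorphic frame on the punctured disc, with squared norms $|z|^{2\alpha_i'}$ and $\alpha_i'\in[0,1)$. The extension of $E$ over $D$, the flag and the weights are determined by orders of growth with respect to $h_0$. So this frame is an adapted frame of $E$, and the $\alpha_i'$ are the weights. Hence $h$ is a projectively flat model metric, and $E$ is polystable. \qed

\begin{rem}\label{literal}
After scaling, an ordinary cone metric along $\cD$ with the angles of $\om_C$ and bounded Ricci curvature is a parabolic cone metric for the weights zero. So when $c\leq0$, such a cscK metric exists if and only if $E$ is polystable as an ordinary bundle.

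This differs from parabolic polystability. On a curve of genus at least two, choose line bundles $N_0,N_1$ of degrees $0,1$ with $\mathrm{Hom}(N_0,N_1)=0$, and put $E=N_0\oplus N_1$. At each of two points, give the weight $3/4$ to a line distinct from $N_0$ and $N_1$, and the weight $0$ to the quotient. The parabolic slope of $E$ is $5/4$. The subbundles $N_0$ and $N_1$ have parabolic degrees $0$ and $1$. Any other line subbundle has degree at most $-1$, hence parabolic degree at most $1/2$. So $E$ is parabolic stable, although it is unstable as a bundle. Consequently Conjecture 1 and Theorem 2 of \cite{KZ} do not hold if cone metrics are understood as in \cite[Definition 2.1]{KZ}: the holonomy has to be included.
\end{rem}

\section{Further applications and remarks}\label{sec6}

\subsection{Rational connectedness}\label{secRC}
\begin{proof}[Proof of Corollary \ref{RC}]
Let $d$ be the number of positive slopes $\mu_i$. By the Cauchy--Schwarz inequality and Theorem \ref{main},
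\begin{equation}\label{CS}
0<\uS^2\leq(\mu_1+\dots+\mu_d)^2\leq d\sum_{i\leq d}\mu_i^2\leq d\,Q .
\end{equation}
Let $F$ be the member of rank $d$ of the Harder--Narasimhan filtration. Every saturated $F'\subsetneq F$ satisfies $d_L(F')<d_L(F)$, and a divisor transverse to $F'$ is transverse to $F$. By \eqref{deg}, the quotient $F/F'$ has positive ordinary degree.

Take a projective resolution $Y$, with the movable class $L^{n-1}$. We have shown that $F_Y$ has positive minimal slope. It is therefore contained in the positive part $G$ of the ordinary Harder--Narasimhan filtration of $T_Y$. The sheaf $G$ is a foliation, because the map $\Lambda^2G\to T_Y/G$ induced by the Lie bracket vanishes for reasons of slope. By the theorem of Bogomolov--McQuillan and Campana--P\u aun \cite[Theorem 1.1]{CP}, a foliation with positive minimal slope for a movable class has algebraic leaves, and the closure of a general leaf is rationally connected. These leaves have dimension at least $d\geq\uS^2/Q$. Finally, \eqref{pinch} is equivalent to $\uS^2>(n-1)Q$.
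\end{proof}

\begin{rem}
Suppose that $X$ is smooth, $\Delta=0$ and $L$ contains a cscK metric with $\uS>0$. If the fibres of the maximal rationally connected fibration have dimension exactly $\uS^2/Q$, then the last three inequalities in \eqref{CS} are equalities. By Lemma \ref{ABlem}, $\rho$ is parallel, and its eigenvalues lie in $\{\uS/d,0\}$. The universal cover of $X$ is then the product of a K\"ahler--Einstein Fano manifold and a Ricci-flat manifold.
\end{rem}

Condition \eqref{S} cannot be omitted. Let $N$ be a line bundle of degree $-1$ on an elliptic curve, and let $X$ be the blow-up of the projective completion of $N\oplus N$ along the zero section. A fibre $\Sigma$ of $X$ over the curve is the blow-up of $\PP^2$ at a point. We have $c_1^3=4$ and $c_1^2\cdot\Sigma=8$. For large $a$ the class $L=c_1+a\Sigma$ is ample, $\uS>0$, and
\begin{align*}
(c_1^2\cdot L)\,L^3-\tfrac34(c_1\cdot L^2)^2&=(4+8a)(4+24a)-\tfrac34(4+16a)^2\\
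&=4+32a>0 .
\end{align*}
So \eqref{pinch} holds, although $X$ is not rationally connected. In particular \eqref{ineq} fails on $X$; it is a non-trivial obstruction to K-semistability.

\subsection{Projective bundles over a surface}
\begin{proof}[Proof of Corollary \ref{bog}]
Here $n=r+1$. Put $\zeta=\frac1rc_1(T_{X/B})$ and $\delta=c_2(E)-\frac{r-1}{2r}c_1(E)^2$. Then
\[
\pi_*\zeta^{r-1}=1,\qquad\pi_*\zeta^r=0,\qquad\pi_*\zeta^{r+1}=-\delta .
\]
The class $A=\frac1r\pi_*L^r$ is K\"ahler, and $L^n=\binom n2A^2-\delta$. Suppose that $\delta<0$, so that $w=\binom n2A^2/L^n$ lies in $(0,1)$.

With the notation of Section \ref{proofmain}, $s(\pi^*A,L)=2w$ and $Q(\pi^*A,L)=4w^2-2w$. Since $c_1=rL+(\lambda-r)\pi^*A$, Theorem \ref{main} reads
\[
\sum(\mu_i-r)^2\leq(\lambda-r)^2(4w^2-2w).
\]
The subbundle $T_{X/B}$ has slope $r+\frac{2r(1-w)}{r-1}>r$, and the quotient $\pi^*T_B$ has slope $\lambda w<r$. These slopes, with multiplicities $r-1$ and $2$, are majorised by $(\mu_i)$. Hence
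\[
0\leq(\lambda-r)^2(4w^2-2w)-\frac{4r^2(1-w)^2}{r-1}-2(\lambda w-r)^2=(w-1)\,\ell(w),
\]
where $\ell$ is the affine function with
\[
\ell(0)=2r^2+\frac{4r^2}{r-1}>0,\qquad \ell(1)=2(r-\lambda)(3r-\lambda)>0 .
\]
This is impossible for $0<w<1$.
\end{proof}

\end{document}
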